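\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{q.e.d.}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Variational completeness and the normal exponential map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Lytchak and Thorbergsson that an
isometric action is variationally complete exactly when its orbit space is a
good Riemannian orbifold without conjugate points. The covering manifold is the
normal space of a principal orbit. The proof applies equally to singular
Riemannian foliations.
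\end{abstract}

\maketitle

\section{Introduction}

Consider a closed group $K$ of isometries of a complete Riemannian manifold $M$.
A geodesic $\gamma$ is \emph{horizontal} if it is orthogonal to the orbits. Vary
$\gamma$ through horizontal geodesics issuing from the orbit of $\gamma(0)$, and
let $J$ be the resulting Jacobi field. The action is \emph{variationally
complete} if every such $J$ that is tangent to an orbit at some time $t_0>0$ is
the restriction of a Killing field of the action. Our aim is a short proof of the
following result of Lytchak and Thorbergsson (\cite{LT10}, Theorem 1.3).

\begin{thm}\label{groups}
For a closed group $K$ of isometries of a complete Riemannian manifold $M$, the
following are equivalent:
\begin{enumerate}
\item The action of $K$ is variationally complete;
\item There are a complete, simply connected Riemannian manifold $N$ without
conjugate points and a discrete group $\Gamma$ of isometries of $N$ such that
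$M/K$ is isometric to $N/\Gamma$.
\end{enumerate}
\end{thm}

A space $N/\Gamma$ as in (2) is called a \emph{good Riemannian orbifold without
conjugate points}. Variational completeness goes back to Bott and Samelson
(\cite{Bott}, \cite{BS}). It holds for hyperpolar actions (\cite{Conlon}) and
characterizes them in Euclidean spaces (\cite{DO}), in compact symmetric spaces
(\cite{GT}) and in all manifolds of non-negative curvature (\cite{LT07}).

The theorem has a version for a singular Riemannian foliation $\F$. A Jacobi
field obtained as above, with leaves in place of orbits, is an \emph{$\F$-Jacobi
field}. It is \emph{vertical} if it is tangent to the leaves at all times. One
says that $\F$ has \emph{no horizontal conjugate points} if every $\F$-Jacobi
field that is tangent to a leaf at one time $t_0>0$ is vertical. We prove this
version (\cite{LT10}, Theorem 1.7) along with the first.

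\begin{thm}\label{foliations}
Let $\F$ be a singular Riemannian foliation of a complete Riemannian manifold
$M$.
\begin{enumerate}
\item If $\F$ has no horizontal conjugate points, then all its infinitesimal
foliations are polar.
\item Suppose that the leaves are closed. Then $M/\F$ is a good Riemannian
orbifold without conjugate points exactly when $\F$ has no horizontal conjugate
points.
\end{enumerate}
\end{thm}

The proof in \cite{LT10} goes from local to global. Wilking's transversal Jacobi
equation (\cite{Wilking}) and the semi-continuity of indices show that the
absence of horizontal conjugate points survives a blow-up. The Euclidean case
then makes the infinitesimal foliations polar, their Weyl groups provide orbifold
charts, and a Cartan--Hadamard theorem for orbifolds produces $N$. The later
accounts known to us follow this route or parts of it; see \cite{ABT} and
\cite{Gorodski}.

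We construct $N$ in one step. As a manifold it is the normal space $H$ of a
principal leaf at one point. Away from the focal points, the exponential map
pulls the transverse metric back to $H$. The hypothesis says that the linear
coordinates of $H$ have differentials vanishing on the kernel of the normal
exponential map. From this alone we deduce that the metric extends smoothly over
the focal points. The tool is a division lemma for symmetric matrices, proved by
an integration by parts. The group $\Gamma$ can then be written down, and the
converse follows by comparing distances. None of the steps listed in the previous
paragraph is used, and infinitesimal polarity comes out as a by-product. The
results of \cite{LT10} on curvature explosion, crossing numbers and the Liouville
measure are not needed and are not reproved here.

Several ideas have earlier sources. Along a single geodesic, the smooth extension
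of the vertical spaces over focal points is due to Wilking (\cite{Wilking}). What
we add is smooth dependence on the geodesic. Our division lemma is related to the
matrix versions of Malgrange's theorem in \cite{Dencker}, and its proof uses the
energy method of Friedrichs (\cite{Friedrichs}). The normal exponential map turns
out to be a resolution of $\F$ like those built by T\"oben (\cite{Toeben}) and
Lytchak (\cite{Lytchak}) from sections and infinitesimal sections. The
identification of $N$ with a normal space is implicit in the last step of
\cite{LT10}. Finally, Proposition \ref{project} is known, as is the idea of
proving it through geodesics that meet only strata of codimension at most one
(\cite{LT10}, Section 4, and \cite{GL}, Subsection 2.5). We include a short metric
proof.

Section \ref{prelim} collects the standard facts that we use. Section
\ref{focal} contains the division lemma and its application to focal points. In
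Section \ref{cover} we construct $N$ and $\Gamma$, and in Section
\ref{converse} we prove the converse and conclude.

\section{Preliminaries}\label{prelim}

Throughout, $(M,g)$ is connected and complete and $\F$ is a singular Riemannian
foliation of $M$. Thus the tangent spaces of the leaves are spanned by smooth
vector fields, and a geodesic orthogonal to one leaf is orthogonal to all leaves
it meets. We write $\nu_x$ for the normal space at $x$ of the leaf through $x$,
and $u^\perp$ for the component in $\nu_x$ of $u\in T_xM$. Our general reference
is \cite{Molino}.

\subsection{Regular leaves}\label{regular}
Leaves of maximal dimension, and their points, are called \emph{regular}. Near a
regular point $\F$ is given by a Riemannian submersion. A normal field along a
regular leaf is \emph{basic} if these local submersions project it to a single
vector. Basic fields have constant length and are the parallel fields of a flat
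connection on the normal bundle. Some regular leaf has trivial holonomy, because
every regular foliation has such a leaf (\cite{EMT}); for an action, take a
principal orbit. We call such a leaf \emph{principal}. Each of its normal vectors
extends to a basic field on the whole leaf.

\subsection{Infinitesimal foliations}\label{infinitesimal}
This subsection is needed only for Theorem \ref{foliations}(1). Near
$0\in\nu_x$, the components of the preimages of the leaves under $\exp_x$ are the
leaves of a singular Riemannian foliation $\F_x$ of the Euclidean space $\nu_x$,
invariant under positive homotheties (\cite{Molino}, Chapter 6). It has the same
codimension as $\F$, and a short vector $w$ is regular if and only if $\exp_xw$
is. This is the \emph{infinitesimal foliation} at $x$. (In \cite{LT10} it is
multiplied by the tangent space of the leaf, which does not affect polarity.)

A foliation is \emph{polar} if each point lies on an immersed submanifold that
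meets all leaves, always orthogonally. For a singular Riemannian foliation of a
complete manifold it suffices that the normal distribution of the regular leaves
be integrable (\cite{Alexandrino}).

\subsection{Quotients}\label{quotients}
By a \emph{quotient map} $\pi:M\to B$ we mean either the projection to $M/\F$,
where $\F$ has closed leaves, or the projection to $M/K$, where $K$ is a closed
group of isometries. In the second case $\F$ consists of the orbits of the
identity component of $K$. The fibers of $\pi$ are closed embedded submanifolds,
their components are leaves, and they are equidistant:
$$d(x,\pi^{-1}(b))=d(\pi(x),b).$$
Hence $\pi$ is open and $1$-Lipschitz. A shortest path in $B$ lifts isometrically
through any point above it (subdivide, lift the vertices, and pass to a limit).
The lift realizes the distance between two fibers, so it is a horizontal
geodesic.

In a tubular neighborhood of a fiber, the distance to the fiber is the length of
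the normal vector. Therefore a short initial piece of a horizontal geodesic
projects to a shortest path of the same length, and every smooth curve $\alpha$
in $M$ satisfies
\begin{equation}\label{speed}
d\bigl(\pi\alpha(s),\pi\alpha(0)\bigr)=|s|\,|\alpha'(0)^\perp|+o(s).
\end{equation}
All of this applies in particular to the quotient by a discrete group.

\subsection{Killing fields}\label{killing}
The action of $K$ is variationally complete if and only if the associated
foliation has no horizontal conjugate points (\cite{LT07}). Indeed, the Killing
fields of the action restrict to vertical $\F$-Jacobi fields. Conversely, a
vertical $\F$-Jacobi field agrees with such a restriction at a small time $t>0$.
Since $t$ is not a focal time, the two fields coincide.

\begin{rem}
Variational completeness is sometimes required for all variations $\gamma_s$
through horizontal geodesics whose field $J$ is tangent to the orbits at two
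times, say $0$ and $t_0$. This is the same condition. After composing $\gamma_s$
with a one-parameter subgroup of $K$ we have $J(0)=0$. Differentiating
$\la\gamma_s'(0),X\ra=0$, for the Killing fields $X$ of the action, then gives
$J'(0)\in\nu_{\gamma(0)}$. So $J$ is an $\F$-Jacobi field.
\end{rem}

\section{Smoothness across focal points}\label{focal}

\subsection{Division by symmetric matrices}
In this section a prime denotes the derivative with respect to $t$.

\begin{lem}\label{division}
Let $S(t,y)$ be a smooth family of symmetric $n\times n$ matrices on an open
subset of $\R\times\R^m$, such that $S'$ is positive definite on $\ker S$ at every
point. If a smooth $\R^n$-valued function $b$ is everywhere orthogonal to
$\ker S$, then $b=Sc$ for a unique smooth function $c$.
\end{lem}

\begin{proof}
First fix $y$ and $t_0$. Let $\Pi$ be the orthogonal projection to
$\ker S(t_0)$, and set $D=(t-t_0)\Pi+(1-\Pi)$. Since $\Pi S$ and $\Pi b$ vanish at
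$t_0$, both $D^{-1}S$ and $D^{-1}b$ extend smoothly over $t_0$. The value of the
first at $t_0$ is $\Pi S'+S$. This matrix is invertible: its two summands have
orthogonal images, so a vector $u$ in its kernel satisfies $Su=0$ and
$\la S'u,u\ra=0$. Hence $S$ is invertible for $t\neq t_0$ near $t_0$, and there is
a unique solution $c$ that is smooth in $t$ for each fixed $y$.

Joint smoothness is a local question. After multiplying $b$ by a cut-off
function, we may assume that $y$ ranges over a ball $\Omega$, that
$\Delta\times\overline\Omega$ lies in the domain of $S$ for a compact interval
$\Delta$, and that $b_y=b(\cdot,y)$ is supported in $\Delta$. Then $b_y$ and $c_y$
belong to the Fr\'echet space $\mathcal D$ of smooth functions $\R\to\R^n$
supported in $\Delta$. Set $\|\phi\|_k=\sum_{0\le j\le k}\|\phi^{(j)}\|_{L^2}$ and
$\|\phi\|_{-1}=0$. We claim that, uniformly in $y$,
\begin{equation}\label{estimate}
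\|\phi\|_k\le C_k\|S_y\phi\|_{k+1}\qquad\text{for all }\phi\in\mathcal D.
\end{equation}
By the hypothesis and compactness, there are positive constants $a_1,a_2$ with
$|u|^2\le a_1\la S'u,u\ra+a_2|Su|^2$ on $\Delta\times\overline\Omega$, for all
$u\in\R^n$. Put $\psi=\phi^{(k)}$ and $\mu=\|S\phi\|_{k+1}+\|\phi\|_{k-1}$. The
Leibniz rule for $(S\phi)^{(k)}$ and $(S\phi)^{(k+1)}$ bounds the $L^2$-norms of
$S\psi$ and of $S\psi'+(k+1)S'\psi$ by a multiple of $\mu$. As $S$ is symmetric,
integration by parts gives
$$\int\la S\psi'+(k+1)S'\psi,\psi\ra\,dt
 =\bigl(k+\tfrac12\bigr)\int\la S'\psi,\psi\ra\,dt .$$
Thus $\|\psi\|_0^2\le C(\mu\|\psi\|_0+\mu^2)$, so $\|\psi\|_0$ is bounded by a
multiple of $\mu$. Induction on $k$ proves \eqref{estimate}.

We now show, by induction on $r$, that any map $c:\Omega\to\mathcal D$ is $C^r$
as soon as $b=Sc$ is. For $r=0$, apply \eqref{estimate} to
$$S_z(c_z-c_y)=b_z-b_y-(S_z-S_y)c_y .$$
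If $b$ is $C^{r+1}$, take $z=y+he_i$ and write
$$S_y\,\frac{c_z-c_y}{h}=\frac{b_z-b_y}{h}-\frac{S_z-S_y}{h}\,c_z .$$
The right side converges in $\mathcal D$ as $h\to0$. By \eqref{estimate}, so do
the difference quotients of $c$, and
$S\,\partial_ic=\partial_ib-(\partial_iS)c$. The inductive hypothesis shows first
that $c$ is $C^r$ and then that $\partial_ic$ is $C^r$. Hence our solution is a
smooth map $\Omega\to\mathcal D$, that is, a smooth function of $(t,y)$.
\end{proof}

\subsection{Gradients for the normal exponential map}
Let $P$ be an immersed submanifold of $M$ and let $E:\nu P\to M$ be its normal
exponential map. The form $E^*g$ degenerates at the focal points, which are
isolated on each ray of $\nu P$. Some functions nevertheless have a smooth
gradient with respect to it.

\begin{prop}\label{gradient}
Let $h$ be a smooth function on $\nu P$ that is linear on the fibers, and assume
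that $dh$ vanishes on $\ker dE$ at every point. Then there is a unique smooth
vector field $U$ on $\nu P$ with $\la dE(U),dE(u)\ra=dh(u)$ for all tangent
vectors $u$.
\end{prop}

\begin{proof}
At non-focal points, $U$ is the gradient of $h$ for $E^*g$. These points are dense
and include the zero section. So it is enough to find $U$ near a given non-zero
vector. We use coordinates $(t,y)$, where $t>0$ is the length and $y$ is a
coordinate system on the unit normal bundle. Let $A(t,y)$ be the matrix of $dE$ in
these coordinates and in an orthonormal frame that is parallel along the geodesics
$\gamma_y=E(\cdot,y)$. Its columns are $\gamma_y'$ and independent $P$-Jacobi
fields orthogonal to $\gamma_y'$. Therefore $A^TA'$ is symmetric and
$\ker A\cap\ker A'=0$.

This has two consequences. First, $A'(\ker A)$ is orthogonal to $\im A$, and by
dimension it is the whole orthogonal complement. Second,
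$|(A'+iA)u|^2=|A'u|^2+|Au|^2$ for complex vectors $u$. Hence the polynomial
$\det(A'+\lambda A)$ is non-zero, and for some real $\lambda$ the matrix
$Q=A'+\lambda A$ is invertible near the given point. The matrix
$$S=Q^TA=A^TQ$$
is symmetric, has the same kernel as $A$, and satisfies $\la S'u,u\ra=|A'u|^2$ on
this kernel. Thus Lemma \ref{division} applies to $S$.

Regarding $dh$ as a column vector, we obtain $dh=Sc=A^T\eta$, where $\eta=Qc$ is
smooth. We claim that $\eta$ lies in $\im A$ at each point. Let
$a\in\ker A(t_0,y)$. By the Gauss lemma, $a$ has no $\partial_t$-component. Since
$h=t\,h_0(y)$, along the ray we have
$$\la\eta,Aa\ra=dh(a)=t\,dh_0(a).$$
This vanishes at $t_0>0$, hence for all $t$. Differentiating at $t_0$ gives
$\la\eta,A'a\ra=0$, which proves the claim.

So $Q^T\eta$ lies everywhere in $\im S$. A second application of Lemma
\ref{division} yields a smooth $U$ with $SU=Q^T\eta$. Then $AU=\eta$ and
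$A^TAU=dh$.
\end{proof}

\section{The covering manifold}\label{cover}

In this section $\F$ has no horizontal conjugate points.

\subsection{A metric on the normal space}\label{metric}
Let $p$ be a regular point and set $H=\nu_p$. Let $P$ be a connected open
neighborhood of $p$ in its leaf, along which every $v\in H$ extends to a basic
field. Any simply connected $P$ will do, and so will a whole principal leaf. The
basic fields identify $\nu P$ with $P\times H$, and the normal exponential map
becomes $E:P\times H\to M$. Denote by $\mathcal V$ the distribution tangent to the
first factor.

\begin{lem}\label{vertical}
A tangent vector $u$ of $P\times H$ belongs to $\mathcal V$ if and only if
$dE(u)$ is tangent to a leaf. In particular, $\ker dE\subset\mathcal V$.
\end{lem}

\begin{proof}
Near a point of $P\times\{0\}$ this holds because Riemannian submersions send
horizontal geodesics to geodesics. For $u=(a,w)$ at an arbitrary point $(z,v)$,
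consider the $\F$-Jacobi field $J(t)=dE_{(z,tv)}(a,tw)$. By hypothesis, $J(1)$ is
tangent to a leaf if and only if $J(t)$ is for small $t>0$, that is, if and only
if $w=0$.
\end{proof}

\begin{prop}\label{resolution}
There are a complete Riemannian manifold $N$ with underlying manifold $H$ and a
smooth distribution $\mathcal H$ on $P\times H$, complementary to $\mathcal V$,
with the following properties:
\begin{enumerate}
\item For $\hat x=(z,v)$ and $x=E(\hat x)$, lifting to $\mathcal H_{\hat x}$ and
applying $dE$ defines a linear isometric embedding $I_{\hat x}:T_vN\to\nu_x$;
\item If a curve $\hat c$ is tangent to $\mathcal H$ and lies over a geodesic of
$N$, then $E\hat c$ is a horizontal geodesic of $M$;
\item The rays $t\mapsto(z,tv)$ are tangent to $\mathcal H$ and lie over
geodesics of $N$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $v^1,\dots,v^q$ be linear coordinates on $H$. By Lemma \ref{vertical} and
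Proposition \ref{gradient}, they have smooth gradients $U_1,\dots,U_q$ on
$P\times H$. Since the $dv^i$ are independent, so are the vectors $dE(U_i)$. Hence
the matrix
$$g^{ij}=\la dE(U_i),dE(U_j)\ra=dv^i(U_j)$$
is positive definite, and the $U_i$ span a smooth complement $\mathcal H$ of
$\mathcal V$.

On the open dense set $O$ of non-focal points, $E$ is a local diffeomorphism
carrying $\mathcal V$ onto the tangent spaces of the leaves. So $E(O)$ consists
of regular points, and $\mathcal V$ is a Riemannian foliation of $(O,E^*g)$ with
orthogonal complement $\mathcal H$. As the $v^i$ are constant along this
foliation, the derivatives of the $g^{ij}$ along $\mathcal V$ vanish on $O$, hence
everywhere. Let $N$ be $H$ with the metric whose inverse matrix is $g^{ij}$. Then
each $I_{\hat x}$ is isometric, and $(O,E^*g)\to N$ is a Riemannian submersion
onto its image.

The rest follows by continuity from $O$. If $X$ is a smooth vector field tangent
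to the leaves, then $\la dE(U_i),X\circ E\ra$ vanishes on $O$, hence everywhere.
This proves (1). In (2), the acceleration of $E\hat c$ at time $t$ is a continuous
function of $\hat c'(t)\in\mathcal H$. It vanishes when $\hat c(t)\in O$, since
horizontal lifts of geodesics are geodesics, and so it always vanishes. Within
$O$, the rays are horizontal geodesics of the submersion, and each ray meets $O$
in a dense set of times. This proves (3). By (3) and the theorem of Hopf--Rinow,
$N$ is complete.
\end{proof}

\subsection{Infinitesimal polarity}\label{polar}
We can already prove Theorem \ref{foliations}(1). Let $w\in\nu_x$ be a short
regular vector of $\F_x$. Apply Proposition \ref{resolution} at $p=\exp_xw$, and
let $v\in H$ be the initial velocity of the geodesic $\exp_x((1-t)w)$. Then
$E(p,v)=x$. The image $\Sigma\subset\nu_x$ of $I_{(p,v)}$ contains $w$, by (3),
and its dimension is the codimension of $\F_x$.

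Let $u\in\Sigma$ and let $e$ be tangent to the leaf of $\F_x$ at $u$. By (2), for
small $s$ we have $\exp_x(su)=E\hat c(s)$, where $\hat c(0)=(p,v)$. For small
$s>0$ the vector $d(\exp_x)_{su}(e)$ is tangent to a leaf of $\F$. By (1), it is
orthogonal to $dE(\mathcal H_{\hat c(s)})$. Letting $s\to0$ gives
$e\perp\Sigma$. Thus near $w$ the space $\Sigma$ is an integral manifold of the
normal distribution. By homothety invariance this distribution is integrable at
all regular points, so $\F_x$ is polar.

\subsection{The group of deck transformations}
Now let $\pi:M\to B$ be a quotient map as in Subsection \ref{quotients}.

\begin{prop}\label{forward}
The space $B$ is a good Riemannian orbifold without conjugate points.
\end{prop}

\begin{proof}
For any $P$ as in Subsection \ref{metric}, Lemma \ref{vertical} and \eqref{speed}
show that $\pi E(z,v)$ does not depend on $z$. It follows that for regular points
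$x,x'$ in the same fiber there is a linear isometry $T:\nu_x\to\nu_{x'}$ with
\begin{equation}\label{transport}
\pi\circ\exp_{x'}\circ\,T=\pi\circ\exp_x\quad\text{on }\nu_x.
\end{equation}
For a foliation, transport by basic fields along a path in the leaf. For a group,
take the differential of an element that sends $x$ to $x'$.

From now on $P$ is a principal leaf and $N$ is given by Proposition
\ref{resolution}. Define $f:N\to B$ by $f(v)=\pi E(z,v)$. For $\hat x=(z,v)$ and
$x=E(\hat x)$ we claim that
\begin{equation}\label{intertwine}
f(\exp_vw)=\pi(\exp_xI_{\hat x}w)\qquad\text{for all }w\in T_vN.
\end{equation}
Let $(z(t),c(t))$ be the lift of $c(t)=\exp_v(tw)$, $0\le t\le1$, that starts at
$\hat x$ and is tangent to $\mathcal H$. As long as it exists, $E$ maps it to
$\exp_x(tI_{\hat x}w)$. So $d(z(t),x)\le|c(t)|+|w|$, where $|c(t)|$ is the norm
in $H$. As $P$ is closed, $z(t)$ stays in a compact part of $P$. Hence the lift
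exists on $[0,1]$, and \eqref{intertwine} follows.

By \eqref{intertwine}, $f$ is $1$-Lipschitz. Lifting to $\mathcal H$ and using
\eqref{speed}, we also see that every smooth curve $\beta$ in $N$ satisfies
\begin{equation}\label{speedN}
d\bigl(f\beta(s),f\beta(0)\bigr)=|s|\,|\beta'(0)|+o(s).
\end{equation}

Let $Y$ be the Jacobi field of a variation $\exp_v(t(w+sw'))$ in $N$, and let $J$
be the $\F$-Jacobi field of $\exp_x(tI_{\hat x}(w+sw'))$. The two variations have
the same image in $B$, so $|Y(t)|=|J(t)^\perp|$ by \eqref{speed} and
\eqref{speedN}. If $Y(1)=0$, then $J$ is vertical and $Y$ vanishes identically.
Thus $N$ has no conjugate points. As $N$ is complete and simply connected, all the
maps $\exp_v$ are diffeomorphisms.

Let $\Gamma$ be the group of all diffeomorphisms $\sigma$ of $N$ with
$f\sigma=f$. By \eqref{speedN}, it is a closed group of isometries, and its
one-parameter subgroups are trivial. Hence $\Gamma$ is discrete.

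Call $v\in N$ regular if $x=E(p,v)$ is regular. Such points are dense, and for
them $I=I_{(p,v)}$ maps onto $\nu_x$, by dimension. Suppose that $v$ is regular
and $f(v')=f(v)$. Then $v'$ is regular too; let $x'$ and $I'$ be the corresponding
point and isometry. With $T$ as in \eqref{transport}, the diffeomorphism
$$\sigma=\exp_{v'}\circ\,(I')^{-1}\circ T\circ I\circ\exp_v^{-1}$$
sends $v$ to $v'$, and it belongs to $\Gamma$ by \eqref{intertwine}. So the fiber
of $f$ through a regular point is a $\Gamma$-orbit.

Finally, let $v$ be regular and let $b\in B$. A shortest geodesic from $x$ to
$\pi^{-1}(b)$ is horizontal, so it has the form $\exp_x(tIw)$, $0\le t\le1$. Then
$f(\exp_vw)=b$ and $|w|=d(f(v),b)$. Hence $f$ is surjective. Moreover, if
$b=f(v')$ with $v'$ regular, then $\exp_vw\in\Gamma v'$, and so
$d(\Gamma v,\Gamma v')\le d(f(v),f(v'))$. By density this inequality holds for all
$v,v'$. Since $f$ is $1$-Lipschitz, it induces an isometry $N/\Gamma\to B$.
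\end{proof}

\section{Geodesics in the quotient}\label{converse}

Let $\pi:M\to B$ be a quotient map, and assume now only that $B=N/\Gamma$ as in
Theorem \ref{groups}(2). Let $\rho:N\to B$ be the projection. For $y\in N$, denote
by $\Gamma_y$ the finite stabilizer and by $F_y\subset T_yN$ its fixed space. For
$y_1,y_2$ close to $y$ we have
\begin{equation}\label{cone}
d(\rho y_1,\rho y_2)=d(y_1,\Gamma_y\,y_2).
\end{equation}

\subsection{Initial directions}
Suppose that $\pi(x)=\rho(y)$ and let $w\in\nu_x$. The curve $\pi\exp_x(tw)$ is
initially a shortest path, so it lifts to a geodesic of $N$. Hence there is
$\theta(w)\in T_yN$, unique up to $\Gamma_y$, such that $|\theta(w)|=|w|$ and
$$\pi\exp_x(tw)=\rho\exp_y(t\theta(w))\qquad\text{for small }t\ge0 .$$

\begin{lem}\label{linear}
If $\Gamma_y$ is trivial, then $\theta$ is a linear isometry from $\nu_x$ onto
$T_yN$. If $F_y$ has codimension at most one, then
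$\theta(-w)\in-\Gamma_y\,\theta(w)$ for all $w$.
\end{lem}

\begin{proof}
Let $e\in F_y$. By \eqref{cone}, the curve $\rho\exp_y(te)$, $|t|\le\epsilon$, is
a shortest path. Lift it to a horizontal geodesic $\exp_x(t\tilde e)$; then
$\theta(\tilde e)=e$. By \eqref{cone} and since $\pi$ is $1$-Lipschitz,
$$d\bigl(\exp_y(t\theta(w)),\exp_y(\pm te)\bigr)\le
  d\bigl(\exp_x(tw),\exp_x(\pm t\tilde e)\bigr)$$
for small $t>0$. In the limit, $|\theta(w)\mp e|\le|w\mp\tilde e|$. Since $\theta$
preserves lengths, the two inequalities together give
$\la\theta(w),e\ra=\la w,\tilde e\ra$. Thus the $F_y$-component of $\theta(w)$ is
linear in $w$, and it takes every value in $F_y$. This proves both claims when
$\Gamma_y$ is trivial. If $F_y$ is a hyperplane, then $\Gamma_y$ contains the
reflection in it. The vectors $\theta(-w)$ and $-\theta(w)$ have the same length
and the same $F_y$-component, so they agree up to this reflection.
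\end{proof}

\subsection{Projections of horizontal geodesics}

\begin{prop}\label{project}
For every horizontal geodesic $\gamma:\R\to M$ there is a geodesic $c$ of $N$, of
the same speed, with $\pi\gamma=\rho c$.
\end{prop}

\begin{proof}
Suppose first that $\pi(x)=\rho(y)$ with $\Gamma_y$ trivial. The points $y'$ for
which $F_{y'}$ has codimension at least two lie in countably many submanifolds of
codimension at least two, namely components of fixed sets of finite subgroups. As
$\exp_y$ is a diffeomorphism, almost every ray from $y$ avoids them. Let
$c(t)=\exp_y(t\theta(w))$ be such a ray and let $\gamma(t)=\exp_x(tw)$. The
equality $\pi\gamma=\rho c$ holds for small $t\ge0$. If it holds on $[0,t_0]$ with
$t_0>0$, then the second part of Lemma \ref{linear}, applied at $\gamma(t_0)$ and
$c(t_0)$, extends it beyond $t_0$. So it holds for all $t\ge0$. By continuity,
$\pi\circ\exp_x=\rho\circ\exp_y\circ\,\theta$ on all of $\nu_x$. This proves the
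claim for every horizontal geodesic that passes over the image of a point with
trivial stabilizer.

These geodesics are dense among the horizontal ones. Indeed, given $\gamma$, the
normal exponential map of the leaf through $\gamma(0)$ is open near
$\epsilon\gamma'(0)$ for small $\epsilon>0$. The map $\pi$ is open as well, and
the points with trivial stabilizer are dense in $N$. Finally, the claim passes to
limits $\gamma_i\to\gamma$: after being moved by elements of $\Gamma$, the
corresponding geodesics $c_i$ have a convergent subsequence.
\end{proof}

\subsection{Conclusions}

\begin{prop}\label{backward}
The foliation $\F$ has no horizontal conjugate points.
\end{prop}

\begin{proof}
Let $J$ be the field of a variation $\gamma_s$ through horizontal geodesics, and
assume $J(0)^\perp=0$ and $J(t_0)^\perp=0$ for some $t_0>0$. By Proposition
\ref{project} and the compactness argument just used, there are positive
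$s_i\to0$ and geodesics $c_i\to c$ in $N$ with $\rho c_i=\pi\gamma_{s_i}$ and
$\rho c=\pi\gamma_0$. For each fixed $t$ and large $i$, \eqref{cone} and
\eqref{speed} give
$$d\bigl(c_i(t),c(t)\bigr)=d\bigl(\pi\gamma_{s_i}(t),\pi\gamma_0(t)\bigr)
 =s_i\,|J(t)^\perp|+o(s_i).$$
This is $o(s_i)$ for $t=0$ and for $t=t_0$. Since $N$ is simply connected and has
no conjugate points, a geodesic of $N$ depends smoothly on its values at these two
times. Hence the distance is $o(s_i)$ for every $t$, and $J$ is vertical.
\end{proof}

Theorem \ref{foliations}(1) was proved in Subsection \ref{polar}. Propositions
\ref{forward} and \ref{backward} give Theorem \ref{foliations}(2) when applied to
$M\to M/\F$. Applied to $M\to M/K$ and combined with Subsection \ref{killing},
they give Theorem \ref{groups}.

\end{document}
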